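# Log-normal criticality in saturating neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** At its critical point, the two-dimensional stochastic Wilson-Cowan model has been described by a one-loop flow towards the Gaussian fixed point. That description replaces the gain function by a cubic polynomial, although neuronal gains saturate. We derive the single-site statistics for saturating gains rigorously, with no truncation or loop expansion and at any noise strength. They are universal and far from Gaussian. As the correlation length $\xi$ diverges, the magnitude of the neural field becomes log-normal. Its moments of order $p\le1$ scale as powers of $\ln\xi$, with exponents that we find exactly. The variance grows at least as $(\ln\xi)^{3-o(1)}$, and the mean slope of the gain decays as $(\ln\xi)^{-1/8+o(1)}$. These laws follow from a convex duality that determines how the coarse-grained field changes with scale.

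---

Networks near a critical point combine long memory with nonlinear response, and cortical recordings show signatures of such a state [1]. How much of this nonlinearity is available for computation depends on where neurons operate on their gain curve. A neuron on the steep part passes on changes of its input, while a saturated one does not. At criticality, fluctuations from all length scales set this operating point, so its distribution is a question for renormalization theory.

Tiberi et al. [2] gave such a theory for the stochastic Wilson-Cowan model [3]. In two dimensions every Taylor coefficient of the gain is marginal, as in the related model of interface growth [4,5]. Keeping the quadratic and cubic couplings at one loop, they found a logarithmically slow approach to the Gaussian fixed point, known as Gell-Mann-Low criticality. The truncation assumes that activity stays within a limited part of the gain curve. It cannot describe $\tanh$ at its inflection point, where the cubic coupling is negative and the truncated flow diverges at a finite scale.

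Bernard et al. [6] later studied the one-loop flow of the whole gain function, which is a logarithmic diffusion equation, and classified its self-similar solutions. They applied it to unbounded gains in one dimension. Both theories are perturbative, and neither determines the distribution of the field in two dimensions.

In this letter we obtain that distribution for saturating gains, working directly with the microscopic equation. The gain need not be symmetric or even monotone, and the connectivity may contain both excitation and inhibition. All results are analytical and are proved in the Supplemental Material.

We consider the neural field
$$dh=\big[-m(h-\rho)+w*f(h)\big]dt+\sqrt D\,dW \tag{1}$$
on $\mathbb Z^2$, with independent Brownian motions $W(x,t)$ and any fixed $D>0$ and $\rho$. This is the model of Ref. [2] with a linear leak $m>0$.

The connectivity $w$ is even and decays at least exponentially. It is balanced and stable, meaning that $a(k):=-\hat w(k)$ is positive for $k\ne0$ in the Brillouin zone and
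$$a(k)=\nu|k|^2+O(|k|^4),\qquad \nu>0. \tag{2}$$
Examples are the lattice Laplacian and the difference of two Gaussians of equal total weight, with excitation the wider one.

The gain $f$ has a bounded continuous derivative and saturates:
$$|f|\le1,\qquad \sup_h\big(|h|-hf(h)\big)<\infty . \tag{3}$$
After an affine normalization this covers the logistic function, $\tanh$, erf and $\arctan$, with any threshold.

The critical limit is $m\to0$. We put $S:=\ln(1/m)=2\ln\xi$, where $\xi=m^{-1/2}$ is the correlation length of the linear theory. Averages refer to any state invariant under translations in space and time. Our result has three parts.

First, the field at a site is asymptotically log-normal:
$$\frac{\ln|h|-\frac12\ln S}{\sqrt{\ln S}}\ \longrightarrow\ \mathcal N(0,1)\quad\text{in distribution}. \tag{4}$$

Second, its moments show multiscaling. For every $p\le1$,
$$\big\langle(1+|h|)^p\big\rangle=S^{\zeta(p)+o(1)},\qquad
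\zeta(p)=\begin{cases}p(p+1)/2,&p\ge-\frac12,\\[2pt] -1/8,&p\le-\frac12.\end{cases} \tag{5}$$
For $p>1$ the right side is a lower bound. In particular, $\langle h^2\rangle\ge S^{3-o(1)}$.

Third, the mean slope of the gain obeys
$$\langle f'(h)\rangle=S^{-1/8+o(1)}. \tag{6}$$
For $f=\tanh$ this slope equals $1-\langle f^2\rangle$, which measures the share of unsaturated neurons.

We outline the mechanism, omitting the error terms that the proof controls. Let $X_r$ and $Y_r$ be the averages of $h$ and $\frac\pi2f(h)$ over a length $\ell$, where $r=(D/8\nu)\ln\ell$. If we zoom in on a random point, both are martingales as $r$ decreases. Write their quadratic variations as
$$d[X]=(X^2+r^2)\,u^2\frac{|dr|}{r},\qquad d[Y]=\cos^2Y\;v^2\frac{|dr|}{r}, \tag{7}$$
with unknown $u,v\ge0$, and define
$$\theta=\frac{r}{\sqrt{X^2+r^2}\,\cos Y},\qquad B=X\arctan\frac Xr+r\ln\theta . \tag{8}$$

In a stationary state each scale dissipates what the noise injects. This fixes the covariation of $X$ and $Y$ to be $|dr|$ on average, which requires $uv\ge\theta$. The mean growth rate of $B$ is therefore
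$$\tfrac12(u^2+v^2)-\ln\theta\ \ge\ \theta-\ln\theta\ \ge\ 1 . \tag{9}$$
On the other hand, $B\ge XY$, and saturation makes $B$ equal to $XY$ at the smallest scales. The total growth of $B$ thus cannot exceed the total covariation $r$. Equality must hold in Eq. (9), so $u=v=\theta=1$.

In the flow time $s=-\ln r+\text{const}$, the variable $\operatorname{arsinh}(X/r)$ then follows the diffusion
$$d\Xi=\tfrac12\tanh\Xi\;ds+d\mathsf W , \tag{10}$$
with $\mathsf W$ a standard Brownian motion. This is the signed distance from a geodesic of Brownian motion in the hyperbolic plane. It runs for a time $\ln S$ and escapes at speed $1/2$, which gives Eq. (4). The probability of remaining near the origin decays at rate $1/8$, which gives Eq. (6).

The relative variance added by one octave of scales is of order $1/\ln\ell$, like a Gell-Mann-Low coupling. These contributions act multiplicatively, however, and their sum diverges. The typical value, mean and root mean square of $|h|$ consequently separate, with exponents $1/2$, $1$ and at least $3/2$.

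For comparison, the formula $\langle h^2\rangle\propto\ln\ell/g_1(\ell)$ of Ref. [2], where $g_1$ is the running diffusivity, gives $S^{4/5}$ in the convergent region of the cubic flow. A self-consistent Gaussian treatment of a sigmoid gives $\langle h^2\rangle\propto S^2$ and $\langle f'\rangle\propto1/S$. Equations (5) and (6) exclude both for saturating gains. There is no conflict with the simulations of Ref. [2], which use the cubic itself.

Several ingredients come from earlier work. The curve $\theta=1$ is the graph of $|Y|=\arctan(|X|/r)$, and this gain is one of the self-similar solutions listed in Ref. [6]. Describing a critical field by a diffusion in the scale variable follows Dunlap, Gu and Graham [7], who treated multiplicative noise. Testing heat-flow martingales with a function such as $B$ is the Bellman function method [8]. The logarithmic cost in Eq. (9) also appears in entropy-minimizing martingales [9], and our sum rule localizes the usual $H^{-1}$ energy identity [10]. Related intermittency is known for the critical stochastic heat flow [11] and for diffusion in a critical random drift [12].

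In conclusion, saturation changes the critical statistics of the Wilson-Cowan model. Additive Gaussian input produces a log-normal field, and the responsive part of the network thins out with a universal exponent. We expect Eq. (5) to be an equality also for $p>1$, at least for monotone gains with Laplacian coupling, but have proved only the lower bound there. The limits are approached in the slow variable $\ln\ln\xi$, so they identify the universality class without giving accurate numbers for small networks.

---

# Supplemental material

## I. Mapping into martingales

*Conventions.* We write $\mathbb E$ for expectation, $f$ for the field $f(h)$, and $A=-w*$. The leak $m$ is small, and constants $C$ do not depend on $m$ or on the stationary state. Set
$$\lambda=\ln S,\quad L=e^{\lambda^2},\quad c=\frac\pi2-\frac1L,\quad \kappa=\frac{cD}{8\pi\nu},\quad \delta=5\kappa\lambda^2,\quad r_+=\frac{\kappa S}2 .$$
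Thus $L$ grows faster than every power of $S$ and slower than every power of $1/m$.

A quantity is *negligible*, written $\mathsf n$, if $\mathbb E|\mathsf n|\le CL^{-\epsilon}$ for some $\epsilon>0$, uniformly in scale and position. Multiplication by a power of $S$ preserves this property. In bounds we take $\mathsf n\ge0$.

We fix a smooth odd cutoff $\psi_0$ with $0\le\psi_0'\le1$, $\psi_0'=1$ on $[-2,2]$, and $\psi_0'=0$ outside $[-3,3]$.

*First moment.* By variation of constants, $h-\rho$ is an Ornstein-Uhlenbeck field plus a term bounded by $\|w\|_1/m$. Invariant states therefore exist, by Krylov-Bogoliubov averaging from flat data, and each has finite moments of all orders.

Let $\mu_{hh}$, $\mu_{ff}$ and $\mu_{hf}$ be the equal-time spectral measures of $h-\rho$ and $f$. Stationarity of the two-point function gives
$$m\,\mu_{hh}+a\operatorname{Re}\mu_{hf}=\frac D2\frac{d^2k}{(2\pi)^2}.$$
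Dividing by $a$ shows that $\{a\ge m\}$ contributes at most $CS$ to $\mathbb E[(h-\rho)f]$. The complement $O$ has area at most $Cm$, and $\mu_{ff}$ has mass at most one. Hence
$$\mu_{hh}(O)\le C+|\mu_{hf}|(O)\le C+\mu_{hh}(O)^{1/2},$$
so $O$ contributes at most $C$. With Eq. (3),
$$\mathbb E|h|\le CS. \tag{S1}$$

*Coarse-graining.* Extend lattice fields to $\mathbb R^2$ as constants on unit cells, and associate $\tau=e^{r/\kappa}$ with a scale $r$. Let $P_\tau$ be spatial Gaussian smoothing with variance $\tau$ per coordinate. Let $G_r$ be $P_\tau$ followed by temporal Gaussian smoothing with standard deviation $\tau/L$.

Let $Z_r$ be a continuous Gaussian path in space-time, independent of $h$, that starts from the origin at $r=r_++\delta$. It has independent increments as $r$ decreases, and $Z_{-\infty}-Z_r$ has the kernel of $G_r$ as its density. We write $\mathbb E_r$ and $\mathbb P_r$ for conditioning on the *entire* space-time field $h$ and on the path down to scale $r$.

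The variable $H=h(Z_{-\infty})$ has the single-site law, and
$$X_r=\mathbb E_rH,\qquad Y_r=c\,\mathbb E_rf(H),\qquad V_r=\mathbb E_r|H|$$
are continuous square-integrable martingales. They are the fields $G_rh$, $cG_rf$ and $G_r|h|$ evaluated at $Z_r$. Symbols such as $\nabla X_r$ denote spatial derivatives of these fields.

We define $u,v,\theta,B$ by Eqs. (7) and (8). Since $\cos Y_r\ge1/(2L)$, we have $1+\ln\theta\le2\lambda^2$.

*Two averaging rules.* From now on $\delta\le r\le r_+$, so that $L^5\le\tau\le m^{-1/2}$. A bar refers to the coarser scale $r+\delta$, as in $\bar{\mathbb E}=\mathbb E_{r+\delta}$ and $\bar X=X_{r+\delta}$.

The Gaussian $Z_r-Z_{r+\delta}$ has widths of order $L^{5/2}\sqrt\tau$ in space and $L^4\tau$ in time. Estimating the total variation of a shift gives, for any field $F$,
$$\mathbb E\Big|\bar{\mathbb E}\big[F(Z_r+(y,t))-F(Z_r)\big]\Big|\le C\Big(\frac{|y|}{L^{5/2}\sqrt\tau}+\frac{|t|}{L^4\tau}\Big)\sup\mathbb E|F| . \tag{S2}$$
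Under $\bar{\mathbb E}$ we may thus average a field over distances $L\sqrt\tau$ and times $T:=L^3\tau$, at a cost $CL^{-1}\sup\mathbb E|F|$. At the same cost we may evaluate it at $Z_{-\infty}$, or move a smoothing of scale $r$ from one factor of a product to the other.

The second rule concerns $\tilde X=P_\tau h$ and $\tilde Y=cP_\tau f$. Equations (1) and (2), with $|f|\le1$, give at each point
$$d\tilde X=\Big[\frac\nu c\Delta\tilde Y+O(\tau^{-2})-m(\tilde X-\rho)\Big]dt+d\mathcal M,\qquad d[\mathcal M]=\frac{D+O(\tau^{-1/2})}{4\pi\tau}\,dt, \tag{S3}$$
where $\tau|\Delta\tilde Y|\le C$. By Eq. (S1),
$$\mathbb E|\tilde X(t)-\tilde X(0)|\le C\big(|t|/\tau+\sqrt{|t|/\tau}\big).$$
Temporal smoothing therefore changes $\tilde X$, or a 1-Lipschitz function of it, by $O(L^{-1/2})$ in mean. Together with Eq. (S2), this lets us drop the tildes under $\bar{\mathbb E}$ in products of such a function with $\tilde Y$ or $\tau\Delta\tilde Y$.

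## II. Balance relations

*Local sum rule.* We prove
$$\bar{\mathbb E}\,[cV_r-X_rY_r]\le r+C+\mathsf n . \tag{S4}$$

Let $K=\int_0^{\tau/\nu}e^{-tA}dt$, so that $AK=1-e^{-\tau A/\nu}$ and $0\le K\le\tau/\nu$ as an operator. For a lattice kernel $g$ and $t\ge1$, the Cauchy-Schwarz inequality and Parseval's identity give
$$\|g\|_1\le C\big(t^{1/2}\|\hat g\|_2+t^{-1/2}\|\Delta\hat g\|_2\big).$$
We apply this with Eq. (2) and $a\ge|k|^2/C$. The kernel of $e^{-tA}$ then has bounded $\ell^1$ norm. Its gradient, and its difference from the kernel of $P_{2\nu t}$, have $\ell^1$ norm $O(t^{-1/2})$. Integrating in $t$, and computing $K(0)$ in Fourier space, we obtain
$$\|K\|_1\le C\tau,\quad\|\nabla K\|_1\le C\sqrt\tau,\quad |K(x)|\le K(0),\quad \tfrac{cD}2K(0)=r+O(1).$$

Take a smooth bump $\chi\ge0$ of radius $\ell=L\sqrt\tau$, with $\sum\chi^2=1$ and $|\nabla^j\chi|\le C\ell^{-1-j}$ for $j\le2$. Then $\mathbb E\|\chi h\|_1\le C\ell S$. Itô's formula for $Q=\frac12(\chi h,K\chi h)\ge0$ reads
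$$dQ=\Big[\tfrac D2K(0)-(K\chi h,\chi Af)-2mQ+m\rho\,(K\chi h,\chi)\Big]dt+d\mathcal M,$$
with $d[\mathcal M]\le CL^{-2}Q\,dt$. The term containing $\rho$ is negligible.

Since $w$ is even,
$$\|(A\chi-\chi A)g\|_1\le C\big(\ell^{-2}\|\nabla g\|_1+\ell^{-3}\|g\|_1\big),$$
which is negligible for $g=K\chi h$. Replacing $e^{-\tau A/\nu}$ by $P_{2\tau}$ and moving $\chi$ through it also has negligible cost. Hence
$$(K\chi h,\chi Af)=\sum\chi^2\Gamma+\mathsf n,\qquad \Gamma:=hf-hP_{2\tau}f\ge-C,$$
where the lower bound follows from Eq. (3).

Let $\Gamma_T$ be the average of $\sum\chi^2\Gamma$ over $[0,T]$. Then
$$\Gamma_T-\tfrac D2K(0)=\mathcal R+\mathsf n,\qquad \mathcal R=\frac1T\Big[Q(0)-Q(T)+\mathcal M(T)-2m\int_0^TQ\,dt\Big], \tag{S5}$$
and $\mathbb E\mathcal R\le0$ by stationarity. Each of the following holds outside an event of negligible probability.

- $Q(0)$ and $Q(T)$ are at most $TL^{-1/2}$. Indeed, $Q\le K(0)\|\chi h\|_1^2$ gives $\mathbb E\sqrt Q\le CS^{3/2}(T/L)^{1/2}$.
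- The martingale, stopped when $Q$ reaches $LT$, stays below $TL^{-1/4}$ in modulus on $[0,T]$. Its variance is at most $CT^2/L$.
- The positive part of the drift of $Q$ integrates to less than $LT/2$. Its mean is at most $CS$.

When all three hold, $Q$ never reaches $LT$, and $|\mathcal R|\le CL^{-1/4}$. The left side of Eq. (S5) is always at least $-CS$, so its negative part is negligible. Its mean is bounded above by a negligible number, so its positive part is negligible too.

Equation (S2) now yields $\bar{\mathbb E}\Gamma=\frac D2K(0)+\mathsf n$. The two averaging rules give
$$c\,\bar{\mathbb E}[hP_{2\tau}f]=\bar{\mathbb E}[\tilde X\tilde Y]+\mathsf n=\bar{\mathbb E}[X_rY_r]+\mathsf n.$$
With $|h|\le hf+C$, this proves Eq. (S4). Because $|Y_r|\le c$, it follows that
$$\bar{\mathbb E}\,[V_r-|X_r|]\le Cr+\mathsf n . \tag{S6}$$

*Balance at one scale.* Let $\psi(x)=j\psi_0((x-i)/j)$, with integers $|i|\le L^{1/10}$ and $1\le j\le L^{1/10}$. Apply Itô's formula and Eq. (S3) to a primitive of $\psi$, average over a time $T$, and multiply by $\tau$. The boundary term has mean modulus $O(jSL^{-3})$, and the martingale term has mean modulus $O(jL^{-3/2})$. The averaging rules then give
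$$-\frac\tau\kappa\,\bar{\mathbb E}\,[\psi(X_r)\Delta Y_r]=\bar{\mathbb E}\,\psi'(X_r)+\mathsf n, \tag{S7}$$
with $\mathbb E|\mathsf n|\le CL^{-1/2}$.

There are only $O(L^{1/5})$ pairs $(i,j)$, so the sum of all these errors is negligible. We may therefore choose $i$ and $j$ as functions of $\bar X$.

*Balance at one site.* The same argument applied to Eq. (1), with $\psi(h)=j\psi_0(h/j)$, gives
$$\tfrac D2\,\bar{\mathbb E}\psi'(H)=\bar{\mathbb E}[\psi(H)Af]+\mathsf n,$$
where $Af$ is evaluated at $Z_{-\infty}$. Balance of $w$ implies $|Af|\le|w|*(1\mp f)$ for both signs. Also $c-|\bar Y|\le C\cos\bar Y$. For each deterministic $j\in[1,L^{1/10}]$, it follows that
$$\bar{\mathbb P}(|H|\le j)\le Cj\,\bar{\mathbb E}|Af|+\mathsf n,\qquad \bar{\mathbb E}|Af|\le C\cos\bar Y . \tag{S8}$$
In the second bound, the error from shifting the bounded field $f$ is deterministically $O(1/L)$ and has been absorbed in $\cos\bar Y$.

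## III. Computation of the flow

*Cost of one scale.* Put $\eta=\lambda^{-12}$ and $r_-=\eta^{-7}$, and let $r\ge r_-$. Define
$$q=u^2+v^2,\quad I=\bar{\mathbb E}\int_r^{r+\delta}q\,dr',\quad \sigma=\sqrt{\bar X^2+r^2},\quad\omega=\cos\bar Y,\quad\hat\theta=\frac r{\sigma\omega},$$
and
$$\mathcal A=\{|X_r-\bar X|\le7\eta^3\sigma,\ |Y_r-\bar Y|\le3\eta\omega\},\qquad J=\bar{\mathbb E}[u_rv_r;\mathcal A].$$
The rigorous form of $uv\ge\theta$ is
$$\vartheta:=\min(\hat\theta,4\lambda^2)\le J+e_r,\qquad e_r=C\eta\,(\bar{\mathbb E}q_r+\lambda^2I)+\mathsf n . \tag{S9}$$

To prove it, start at scale $r+\delta$. Stop $X$ when it has moved by $\eta^3\sigma$, and stop $Y$ when it has moved by $\eta\omega$. By Eq. (7) and Chebyshev's inequality, the conditional probabilities of stopping before $r$ are at most $CI/(r\eta^6)$ and $CI/(r\eta^2)$, respectively. Since $\cos Y$ is a positive supermartingale, optional stopping gives
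$$\bar{\mathbb P}(\mathcal A^c)\le C\eta I,\qquad \bar{\mathbb E}\big[\cos Y_r;\,|Y_r-\bar Y|>\eta\omega\big]\le\frac{C\omega I}{r\eta^2}. \tag{S10}$$

We also need the pointwise bound
$$\tau|\Delta Y_r|\le C\lambda^2\cos Y_r. \tag{S11}$$
Indeed, $\frac\pi2\mp Y_r$ is the smoothing of a function with values in $[0,\pi]$. Applying $\tau\Delta$ multiplies the Gaussian kernel by at most $2+|y|^2/\tau$ in modulus. The region $|y|^2\le4\lambda^2\tau$ thus contributes at most $C\lambda^2(\frac\pi2-|Y_r|)$, and the rest at most $C/L$.

Now use Eq. (S7) with $i=\lfloor\bar X\rfloor$ and $j=\lceil\eta^3\sigma\rceil$. By Eq. (S1), this choice is admissible outside an event of negligible probability, whose indicator we include in $\mathsf n$. It gives $|\psi|\le6\eta^3\sigma$ and $\bar{\mathbb E}\psi'(X_r)\ge1-C\eta I$.

With $\varphi(y)=\eta\omega\,\psi_0\big((y-\bar Y)/(\eta\omega)\big)$, split
$$\Delta Y=\Delta\varphi(Y)+(1-\varphi')\Delta Y-\varphi''|\nabla Y|^2 .$$
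The spatial variance of $Z$ grows at rate $\tau/\kappa$, so Eq. (7) implies
$$\frac\tau\kappa|\nabla X|^2\le\frac{(X^2+r^2)\,u^2}r,\qquad \frac\tau\kappa|\nabla Y|^2\le\frac{v^2\cos^2Y}r.$$
The three terms contribute to the left side of Eq. (S7) as follows.

- Integrate the first by parts. The derivative falling on the kernel of $\bar{\mathbb E}$ gives $O(jL^{-5/2})$. Since $\psi'\varphi'$ vanishes outside $\mathcal A$, the remainder is $\frac\tau\kappa\bar{\mathbb E}[\psi'\varphi'\,\nabla X\cdot\nabla Y]\le(1+C\eta)J/\hat\theta$.
- By Eqs. (S10) and (S11), the second gives at most $C\eta\lambda^2I/\hat\theta$.
- Since $|\varphi''|\le C/(\eta\omega)$, and $\cos Y\le2\omega$ on its support, the third gives at most $C\eta^2\,\bar{\mathbb E}q_r/\hat\theta$.

Thus
$$\hat\theta\,(1-C\eta I-\mathsf n)_+\le J+C\eta\,(\bar{\mathbb E}q_r+\lambda^2I).$$
Equation (S9) follows, because $\vartheta\le\hat\theta(1-z)_++4\lambda^2z$ for all $z\ge0$.

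Itô's formula for $\ln\theta$, with its explicit argument $r$ held fixed, gives $\bar{\mathbb E}\ln\theta_r\le\ln\hat\theta+CI/r$. Consequently
$$\bar{\mathbb E}\big[\tfrac12q_r-1-\ln\theta_r\big]\ge d_1+d_2+d_3-2e_r, \tag{S12}$$
with the three nonnegative defects
$$d_1=\tfrac12\bar{\mathbb E}[(u-v)^2;\mathcal A]+\tfrac12\bar{\mathbb E}[q;\mathcal A^c],\qquad d_2=J+e_r-\vartheta,\qquad d_3=\vartheta-1-\ln\hat\theta .$$
If $\hat\theta>4\lambda^2$, then $d_3\ge\vartheta/2$. In all cases, $|\vartheta-1|\le C(d_3+\sqrt{d_3})$.

*Total cost.* Differentiating Eq. (8) gives
$$\partial_XB=\arctan(X/r),\qquad\partial_YB=r\tan Y,\qquad\partial_rB=\ln\theta .$$
Hence $B-XY$ is convex in $Y$, with minimum zero at $\tan Y=X/r$. By Itô's formula, the drift of $B$ per unit decrease of $r$ is $\frac12q-\ln\theta$.

Let $r\ge R:=\lambda^{100}$. We combine Eq. (S4) with $B_r\ge X_rY_r$ and $B_{r_-}\le\frac\pi2V_{r_-}+2\lambda^2r_-$. This gives
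$$\mathbb E_{r+\delta}\int_{r_-}^r\big(\tfrac12q-1-\ln\theta\big)\,dr'\le C\lambda^2r_-+\mathsf n . \tag{S13}$$

Since $1+\ln\theta\le2\lambda^2$, a first consequence is
$$\mathbb E_{r+\delta}\int_{r_-}^rq\,dr'\le C\lambda^2r+\mathsf n.$$
The errors $e_{r'}$ on $[r_-,r-\delta]$ therefore integrate to at most $C\eta\lambda^6r+\mathsf n$ in conditional mean.

Insert Eq. (S12) in Eq. (S13) on this interval, and bound the integrand below by $-2\lambda^2$ on $[r-\delta,r]$. For $d=d_1+d_2+d_3$ we obtain
$$\mathbb E_{r+\delta}\int_{r_-}^{r-\delta}d\;dr'\le C\lambda^{-6}r+\mathsf n . \tag{S14}$$

*Limiting diffusion.* Define
$$\alpha=\operatorname{arsinh}(X/r),\qquad\beta=\operatorname{arsinh}(\tan Y),$$
so that $\cosh\beta=1/\cos Y$. In the time $s=\ln(r_+/r)$, Itô's formula shows that $\alpha$ has variance rate $u^2$ and drift $(1-\frac12u^2)\tanh\alpha$. Likewise, $\beta$ has variance rate $v^2$ and drift $\frac12v^2\tanh\beta$. Both reduce to Eq. (10) when $u=v=1$.

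The defects control the deviation from this case:
$$|J-1|\le d_2+e_r+|\vartheta-1|,\qquad \big|\bar{\mathbb E}[u^2;\mathcal A]-J\big|\le(2d_1\bar{\mathbb E}q)^{1/2},$$
and likewise for $v$. On $\mathcal A$, both $\alpha_r$ and $\beta_r$ lie within $C\eta$ of values known at scale $r+\delta$. The event $\mathcal A^c$ is controlled by $d_1$ and Eq. (S10).

Therefore, for all $\phi$ with $|\phi|,|\phi'|\le1$, both $|\bar{\mathbb E}[\phi(\alpha_r)(u_r^2-1)]|$ and $|\bar{\mathbb E}[\phi(\beta_r)(v_r^2-1)]|$ are at most
$$\mathcal D_r=C\Big(d+\sqrt{d\,(1+\bar{\mathbb E}q_r)}+e_r+\eta\Big).$$
By Eq. (S14) and the Cauchy-Schwarz inequality,
$$\mathbb E_{r+\delta}\int_{r_-}^{r-\delta}\mathcal D\,dr'\le C\lambda^{-2}r+\mathsf n . \tag{S15}$$

Fix a step $s_0\ge1$, on which constants may now depend. Let $r_n=r_+e^{-ns_0}$, and let $N$ be the last index with $r_N\ge R$. Then $Ns_0=\lambda+O(\ln\lambda)$.

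Write $\alpha_n,\beta_n$ for the values at $r_n$, and $\gamma_n$ for either sequence. Let $\mathsf T_s$ be the semigroup of Eq. (10), and put $\|g\|=\max_{0\le j\le3}\|g^{(j)}\|_\infty$. The drift has bounded derivatives of all orders, so $\|\mathsf T_sg\|\le C\|g\|$ uniformly in $s$. For $s\le1$ this follows by differentiating the flow, and for $s\ge1$ from parabolic smoothing.

For $1\le n<N$ there is a variable $\mathcal E_n\in[0,2]$, known at scale $r_n$, such that
$$\big|\mathbb E_{r_n}g(\gamma_{n+1})-\mathsf T_{s_0}g(\gamma_n)\big|\le\mathcal E_n\|g\|,\qquad\mathbb E_{r_{n-1}}\mathcal E_n\le C\lambda^{-2}+\mathsf n . \tag{S16}$$

To see this, apply Itô's formula to $\mathsf T_{(n+1)s_0-s}\,g$ along the path. For $\alpha$ the difference equals
$$\mathbb E_{r_n}\int_{r_{n+1}}^{r_n}\phi_r(\alpha_r)(u_r^2-1)\frac{dr}r,\qquad |\phi_r|,|\phi_r'|\le C\|g\|,$$
and for $\beta$ the same holds with $v$. Bound the integrand using $\mathcal D_r$ for $r\le r_n-\delta$, and using $q_r+1$ on the remaining interval of length $\delta$. Then apply Eq. (S15) at $r=r_{n-1}-\delta$, together with $\bar{\mathbb E}q_r\le2+2\mathcal D_r$.

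The variable $\mathcal E_n$ does not depend on $g$. Hence $g$ may be chosen using the information at scale $r_n$.

## IV. Statistics of a single site

*Properties of the diffusion.* We use three facts about Eq. (10).

(a) The diffusion has a bounded scale function and is therefore transient, so $|\Xi_s|/s\to1/2$. By Tanaka's formula, $|\Xi_s|-s/2$ is a Brownian motion plus an almost surely convergent term. Thus $(|\Xi_s|-s/2)/\sqrt s$ tends to a standard Gaussian. By coupling, $|\Xi_s|$ increases stochastically with $|\Xi_0|$.

(b) The generator maps $\cosh^p$ to $\frac12(p+p^2\tanh^2)\cosh^p$. Hence $\mathsf T_s\cosh^p\le e^{sp(p+1)/2}\cosh^p$ for all real $p$.

(c) For each $b>0$, uniformly in $\Xi_0$ and $s\ge1$,
$$\mathbb P\big(|\Xi_s-\Xi_0-bs\operatorname{sgn}\Xi_0|\le1\big)\ge C_b^{-1}s^{-1/2}e^{-(b-1/2)^2s/2}, \tag{S17}$$
with $\operatorname{sgn}0=1$. Indeed, the Girsanov density relative to Brownian motion is
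$$\Big(\frac{\cosh\Xi_s}{\cosh\Xi_0}\Big)^{1/2}\exp\Big(-\frac s8-\frac18\int_0^s\operatorname{sech}^2\Xi\;ds'\Big).$$
Take $\Xi_0\ge0$. Brownian motion ends in the stated interval with probability at least $C_b^{-1}s^{-1/2}e^{-b^2s/2}$. Given this, it stays above $\Xi_0+bs'/2-C_b$ at all times $s'\le s$ with probability at least $1/2$. On that event the integral is bounded, and Eq. (S17) follows.

*Log-normal law.* Take $s_0=1$. Telescoping Eq. (S16) gives
$$|\mathbb Eg(\gamma_N)-\mathbb E\,\mathsf T_{N-1}g(\gamma_1)|\le C\|g\|/\lambda.$$
By Eq. (S1), $\alpha_1$ is tight. Put $y=\lambda/2+z\sqrt\lambda$, and let $\Phi$ be the standard Gaussian distribution function. Applying (a) to smoothed indicators, we find
$$\mathbb P(|\alpha_N|\le y)\to\Phi(z),\qquad\limsup\mathbb P(|\beta_N|\le y)\le\Phi(z).$$

Equation (S6) and Markov's inequality show that $\ln|H|\le|\alpha_N|+C\ln\lambda$ with probability tending to one. Equation (S8), with $r+\delta=r_N$ and $j=e^y$, gives
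$$\mathbb P(\ln|H|\le y)\le\mathbb P(|\beta_N|\le y+\ln\lambda)+o(1).$$
Since $\ln\lambda=o(\sqrt\lambda)$, these two bounds prove Eq. (4).

*Upper bounds on moments.* For $0<p<1$, take $\gamma=\alpha$ and $U_n=1+V_{r_n}/r_n$. For $-1<p<0$, take $\gamma=\beta$ and $U_n=\cos Y_{r_n}$. Put $M_n=\mathbb E\cosh^p\gamma_n$. In both cases
$$\cosh^p\gamma_n\le U_n^{|p|},\qquad\mathbb E_{r_n}U_{n+1}\le CU_n,\qquad\mathbb EU_n^{|p|}\le CM_n,$$
where the last bound uses Eq. (S6) when $p>0$.

Apply Eq. (S16), still with $s_0=1$, to $g=k\psi_0(\cosh^p/k)$, where $k=(\Lambda U_n)^{|p|}$ and $\Lambda>1$. This function satisfies $g\le\cosh^p$ and $\|g\|\le Ck$. It differs from $\cosh^p$ at $\gamma_{n+1}$ only if $U_{n+1}>\Lambda U_n$. With (b),
$$\mathbb E_{r_n}\cosh^p\gamma_{n+1}\le e^{p(p+1)/2}\cosh^p\gamma_n+CU_n^{|p|}\big(\Lambda^{|p|}\mathcal E_n+\Lambda^{|p|-1}\big).$$

Hölder's inequality at scale $r_{n-1}$ gives
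$$\mathbb E[U_n^{|p|}\mathcal E_n]\le C\lambda^{-2(1-|p|)}M_{n-1}+\mathsf n.$$
Choosing $\Lambda=\ln\lambda$, we get, uniformly in $n$,
$$M_{n+1}\le\big(e^{p(p+1)/2}+o(1)\big)M_n+o(1)M_{n-1}+\mathsf n .$$
Since $M_0,M_1\le C$, it follows that
$$M_N\le S^{p(p+1)/2+o(1)}. \tag{S18}$$

For $0<p<1$, Jensen's inequality gives $\mathbb E|H|^p\le\mathbb EV_{r_N}^p\le Cr_N^pM_N$, and $r_N=S^{o(1)}$. For $-1<p<0$, summing Eq. (S8) over dyadic $j$ gives
$$\mathbb E(1+|H|)^p\le C\sum_{i\ge0}2^{ip}\,\mathbb E\min(1,2^i\cos Y_{r_N})+\mathsf n\le CM_N+\mathsf n .$$
Monotonicity in $p$ covers $p\le-1/2$, and Eq. (S1) covers $p=1$. This proves the upper bounds in Eq. (5).

*Lower bounds on moments.* Fix $b>0$ and $0<\epsilon<b/2$, and take $s_0$ large. Denote the right side of Eq. (S17) at $s=s_0$ by $2\pi_0$. Set
$$\mathcal E_N=\lambda^{-2}\,(V_{r_N}-|X_{r_N}|)/r_N,$$
which obeys the mean bound in Eq. (S16) by Eq. (S6).

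Let $\mathcal B_n$ be the event that $\mathcal E_1,\dots,\mathcal E_n\le1/\lambda$ and
$$|\gamma_{i+1}-\gamma_i-bs_0\operatorname{sgn}\gamma_i|\le2\qquad\text{for }1\le i<n .$$
When $\gamma=\alpha$, we also require $|\alpha_1|\le\ln\lambda$. Then $\mathbb P(\mathcal B_1)\to1$.

Equation (S16) for a smooth bump, together with Markov's inequality for $\mathcal E_{n+1}$, gives
$$\mathbb P(\mathcal B_{n+1})\ge(2\pi_0-C/\lambda)\,\mathbb P(\mathcal B_n)-\mathsf n.$$
For $s_0$ large enough and then $m$ small enough, therefore,
$$\mathbb P(\mathcal B_N)\ge S^{-(b-1/2)^2/2-\epsilon},\qquad\big||\gamma_N|-|\gamma_1|-b\lambda\big|\le\epsilon\lambda\ \text{ on }\mathcal B_N . \tag{S19}$$

For $\gamma=\beta$, Eq. (S8) shows that $|H|\ge S^{b-2\epsilon}$ with probability at least $1/2$ given $\mathcal B_N$. For $\gamma=\alpha$, we have $V_{r_N}\le S^{b+2\epsilon}$ on $\mathcal B_N$, so $|H|\le2S^{b+2\epsilon}$ with conditional probability at least $1/2$.

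We use the first statement for $p>0$ and the second for $p<0$, and let $\epsilon\to0$. The resulting exponent is
$$\sup_{b>0}\Big[pb-\tfrac12\big(b-\tfrac12\big)^2\Big]=\zeta(p).$$
This proves the lower bound in Eq. (5) for every real $p$.

*Mean slope of the gain.* Itô's formula for a primitive of $f$, together with stationarity, gives
$$\tfrac D2\,\mathbb Ef'(h)=\mathbb E[fAf]+O(mS).$$
Since $0\le a\le C$ and $|f|\le1$,
$$C^{-1}\,\mathbb E(Af)^2\le\mathbb E[fAf]\le\mathbb E|Af| .$$
By Eq. (S8), and Eq. (S18) at $p=-1/2$, the right side is at most $C\,\mathbb E(\cos Y_{r_N})^{1/2}\le S^{-1/8+o(1)}$.

For the left side, take $\mathcal B_N$ with $\gamma=\alpha$, and put $j=2S^{b+2\epsilon}$. Equation (S8) and the Cauchy-Schwarz inequality give
$$\tfrac12\mathbb P(\mathcal B_N)\le Cj\,\big(\mathbb P(\mathcal B_N)\,\mathbb E(Af)^2\big)^{1/2}+\mathsf n .$$
Hence $\mathbb E(Af)^2\ge\mathbb P(\mathcal B_N)/(Cj^2)$. Inserting Eq. (S19) and letting $\epsilon$ and $b$ tend to zero gives the matching lower bound $S^{-1/8-o(1)}$, which proves Eq. (6).
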